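\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Level of distribution one \& prime pairs]{Level of distribution one for all but $x^\eps$ residues,\\ and the count of prime pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the primes up to $x$ are equidistributed, with a power saving, in the progressions $a$ mod $q$ to moduli up to $x^{1-\eps}$, for every weight on the moduli that has a convolution factor of length $x^\eps$, and for all but $O(x^{2\eps})$ residues $|a|\le x$. Consequently $k$-fold well-factorable weights have level of distribution $1$ outside a set of $O(x^{1/(2k-1)+\eps})$ residues, and the Elliott--Halberstam bound with absolute values holds outside a set of $O(x^{1/3+\eps})$ residues. As an application, for all but $O(x^{\eta+\eps})$ even shifts $h\le x$ we replace the linear sieve bounds for the $x^\eta$-rough values of $p+h$ by an asymptotic formula. The proof combines a new inequality for arbitrary sets of residues with the recently established zero-free half-plane for Dirichlet $L$-functions.
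\end{abstract}

\maketitle

\section{Introduction}

To sift the shifted primes $p-a$, one needs to control the remainders
\[
E(x;q,a)=\sum_{\substack{n\le x\\ n\equiv a\,(\mathrm{mod}\,q)}}\Lambda(n)\;-\;\1_{(a,q)=1}\,\frac{x}{\varphi(q)}
\]
on average over $q\le x^{\theta}$. The quality of the resulting bound is governed by the level of distribution $\theta$. The Bombieri--Vinogradov theorem allows any $\theta<\frac12$, and Elliott and Halberstam \cite{EH} conjectured that any $\theta<1$ is allowed.

Sieve applications do not require absolute values on the remainders, since sieve weights can be made to factor. Call a sequence $\lambda$ \emph{$k$-fold well-factorable of level $Q$} if, whenever $Q=Q_1\cdots Q_k$ with $Q_i\ge1$, we can write $\lambda=\gamma_1*\cdots*\gamma_k$ with $|\gamma_i|\le1$ and $\gamma_i$ supported on $[1,Q_i]$. For a fixed residue $a$, Bombieri, Friedlander and Iwaniec \cite{BFI} proved
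\begin{equation}\label{eq:wf}
\sum_{q\le x^{\theta}}\lambda(q)E(x;q,a)\ll_{a,A,\theta}\frac{x}{(\log x)^A}
\end{equation}
for $k=2$ and $\theta<\frac47$. For $k=3$ the range was extended to $\frac35$ by Maynard \cite{May}, to $\frac{66}{107}$ by Lichtman \cite{L2}, and to $\frac58$ by Pascadi \cite{Pas}. Lichtman \cite{L1} modified the linear sieve so that its weights reach level $\frac{10}{17}$. The exponent $\frac58$ is already what these methods give under Selberg's eigenvalue conjecture.

Larger moduli have been reached in two ways. The recent dilation graph method \cite{OAIgraph,LWW} handles a fixed residue, provided $p-a$ is weighted by a convolution with many prime factors below $\exp(\sqrt{\log x})$; see Hughes \cite[Theorem 12]{Hughes}. This leaves out the values of $p-a$ with no small prime factor, which are the ones a sieve counts. Alternatively, one may discard some residues. The Barban--Davenport--Halberstam method \cite{DH} gives level $\theta>\frac12$ for all but about $x^{2\theta-1}$ of the residues $|a|\le x$ (see Lemma \ref{lem:BDH}). This exponent tends to $1$ with $\theta$.

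In this article we show that one short factor in the weights is enough to reach every level $\theta<1$, with an exceptional set barely larger than that factor.

\begin{theorem}\label{thm:main}
For each $\eps>0$ there is $\delta>0$ with the following property. Let $x\ge2$ and $x^\eps\le R\le x$. For all but $O_\eps(Rx^\eps)$ integers $a$ with $0<|a|\le x$, the bound
\[
\sum_{s\le x^{1-\eps}/R}\ \Big|\sum_{R<r\le 2R}\alpha(r)\,E(x;rs,a)\Big|\ \ll_\eps\ x^{1-\delta}
\]
holds simultaneously for all sequences $\alpha$ with $|\alpha(r)|\le1$.
\end{theorem}

With $R=x^\eps$, only $O(x^{2\eps})$ of the $2x$ residues are lost. The exceptional set does not depend on the weights, so the weights may be chosen in terms of $a$. We also obtain the following.

\begin{theorem}\label{thm:level}
For $k\ge2$ and $\eps>0$ there is $\delta>0$ such that the following hold for $x\ge 2$, with implied constants depending on $k$ and $\eps$.

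\textnormal{(1) Factorable weights:} for all but $O(x^{\frac1{2k-1}+\eps})$ integers $0<|a|\le x$, every $k$-fold well-factorable $\lambda$ of level $x^{1-\eps}$ satisfies
\[
\sum_{q\le x^{1-\eps}}\lambda(q)E(x;q,a)\ \ll\ x^{1-\delta}.
\]

\textnormal{(2) Absolute values:} for all but $O(x^{\frac13+\eps})$ integers $0<|a|\le x$,
\[
\sum_{q\le x^{1-\eps}}|E(x;q,a)|\ \ll\ x^{1-\delta}.
\]
\end{theorem}

The only input that is not classical is the zero-free half-plane from the preprint \cite{OAIqrh}, quoted as Theorem \ref{thm:qrh} below. Any fixed zero-free half-plane would serve equally well. We stress that the method does not locate the exceptional residues. In particular it proves nothing for the single residue $a=-2$.

\subsection{Application to prime pairs}

For even $h$, let $\pi_h(x)$ count the primes $p\le x$ for which $p+h$ is prime. The Hardy--Littlewood prediction for $\pi_h(x)$ is
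\[
\Pi_h(x)=\mathfrak S(h)\frac{x}{(\log x)^2},\qquad
\mathfrak S(h)=2\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big)\prod_{\substack{p\mid h\\p>2}}\frac{p-1}{p-2}.
\]
Upper bounds for $\pi_h(x)$ come from sifting $p+h$ by the primes below some power $x^\eta$. Because of the parity obstruction, the upper and lower bounds of the linear sieve differ for every fixed $\eta>0$, even at level $1$. Our main technical result also contains bilinear information, and this closes the gap. Let $\omega$ be Buchstab's function and $P^-(n)$ the least prime factor of $n$.

\begin{theorem}\label{thm:pairs}
Let $0<\eta<\frac12$ and $\eps>0$. For all but $O_{\eta,\eps}(x^{\eta+\eps})$ even integers $0<h\le x$,
\[
\Big|\#\{p\le x: P^-(p+h)\ge x^\eta\}-\frac{\omega(1/\eta)}{\eta}\,\Pi_h(x)\Big|\ \le\ \eps\,\Pi_h(x).
\]
In particular $\pi_h(x)\le 2.81\,\Pi_h(x)$ for all but $O(x^{1/5})$ even $0<h\le x$.
\end{theorem}

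For $h=2$ the constants $3.29956$ and $3.203$ were obtained in \cite{L1} and \cite{Pas}. For comparison of exceptional sets, the circle method currently gives the exponents $\frac7{12}$ \cite{PA} and, using the zero-free half-plane, $\frac12$ \cite{LL} in binary problems with two primes.

\subsection{Outline of main ideas in Theorem \ref{thm:main}}

Let $g$ be $\Lambda$ minus a model of it, and suppose the theorem fails on a set $\cH$ of more than $Rx^\eps$ residues. For each $a\in\cH$, the function $g$ correlates with a convolution $F_a$ translated by $a$, where $F_a$ has a factor of length $R$. The average $\Phi$ of these translates must then be large in $\ell^2$, and must itself correlate with them.

We write $\Phi(a+rn)$ as a Fourier integral in the long variable $n$. At each frequency $\phi$ this leads to a matrix indexed by $\cH$, with an entry $e(\phi(a-a')/r)$ whenever $r\mid a-a'$. The diagonal is negligible once $|\cH|$ exceeds $R$. The rest is bounded by its fourth moment, which is a sum over quadrilaterals in $\cH$. Each quadrilateral carries an integer frequency $\ell$, and a divisor argument shows that $\ell=0$ is rare, whatever the structure of $\cH$.

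The frequency $\phi$ equals $r\theta$, where $\theta$ is the frequency of $\Phi$. We may therefore sum over $r$ once more, and this forces $\wh\Phi$ to have substantial mass near the fractions with one denominator $\ell\ll x/R$. Such mass is measured by Dirichlet polynomials, in a family no larger than the length of the long variable. An argument of Matom\"aki--Radziwi\l\l{} type shows that it is confined to small major arcs, where $\wh g$ is negligible.

Several ingredients are borrowed. The use of a short factor goes back to K\'atai \cite{Katai} and Bourgain--Sarnak--Ziegler \cite{BSZ}. Traces of divisibility matrices appear in Helfgott--Radziwi\l\l{} \cite{HR} and in \cite{OAIgraph}, though there the matrices are sparse and the walks are long. Section \ref{sec:MR} follows \cite{MR}, its version for progressions \cite{KMT}, and the passage from exponential sums to Dirichlet polynomials in \cite{MRT}. The model for $\Lambda$ is that of Heath-Brown \cite{HB}. The new step is Proposition \ref{prop:key}.

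\section*{Notation}

We write $n\sim N$ for $N<n\le2N$, $e(y)=e^{2\pi iy}$, and $\|y\|$ for the distance from $y\in\R$ to the nearest integer. The Ramanujan sum is $c_k(n)$, and $*$ denotes Dirichlet convolution. For $G\in\ell^2(\Z)$ we put $\wh G(\theta)=\sum_nG(n)e(-n\theta)$.

We may assume throughout that $x$ is large in terms of all fixed parameters, and implied constants may depend on those parameters. We write $A\preceq B$ if $A\ll_\nu x^\nu B$ for every $\nu>0$. Thus the divisor bound says that a nonzero integer of size $x^{O(1)}$ has $\preceq1$ divisors.

\section{Technical setup and results}

\subsection{Character sums}

\begin{theorem}[OpenAI \cite{OAIqrh}]\label{thm:qrh}
No Dirichlet $L$-function, including $\zeta(s)$, has a zero with $\operatorname{Re}s>\frac{11}{12}$.
\end{theorem}

\begin{lemma}\label{lem:char}
Let $\chi$ be a character of modulus at most $x^2$, and let $|t|\le x^2$ and $1\le y\le x^2$. Put $\1_\chi=1$ if $\chi$ is principal and $\1_\chi=0$ otherwise. Then
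\begin{equation}\label{eq:pnt}
\sum_{n\le y}\Lambda(n)\chi(n)n^{it}-\1_\chi\frac{y^{1+it}}{1+it}\ \preceq\ y^{23/24}.
\end{equation}
If $I$ is the set of all integers, or the set of all primes, in a subinterval of $[1,y]$, then
\begin{equation}\label{eq:char}
\sum_{n\in I}\chi(n)n^{it}\ \preceq\ y^{23/24}+\1_\chi\frac{y}{1+|t|}.
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:qrh} and Littlewood's standard argument with the Borel--Carath\'eodory and three circles theorems (cf.\ \cite[\S14.2]{Tit}), both $L(s,\chi)$ and $L'(s,\chi)/L(s,\chi)$ are $\preceq1$ when $\operatorname{Re}s\ge\frac{23}{24}$, $|s-1|\ge\frac1{24}$ and $|\operatorname{Im}s|\le2x^3$. Apply Perron's formula at height $x^3$ and move the contour to $\operatorname{Re}s=\frac{23}{24}$. This gives \eqref{eq:pnt}, and \eqref{eq:char} for integers. The case of primes follows from \eqref{eq:pnt} by partial summation.
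\end{proof}

\subsection{A model for the primes}

For $1\le P\le x^{1/100}$, put
\[
\Lambda_P(n)=\sum_{k\le P}\frac{\mu(k)}{\varphi(k)}c_k(n),\qquad g_P=(\Lambda-\Lambda_P)\1_{[1,x]}.
\]

\begin{lemma}\label{lem:model}
We have $g_P(n)\preceq1$ and $\wh{g_P}(\theta)\preceq xP^{-1/2}$, uniformly in $n$ and $\theta$. Moreover, for $0<|a|\le x$ and $Q\le x$,
\begin{equation}\label{eq:model}
\sum_{q\le Q}\Big|E(x;q,a)-\sum_{n\equiv a\,(\mathrm{mod}\,q)}g_P(n)\Big|\ \preceq\ \frac xP+QP^2.
\end{equation}
\end{lemma}

\begin{proof}
For squarefree $k$ we have $|c_k(n)|\le(k,n)$. This gives the first claim.

By Dirichlet's theorem, $\theta=b/k+\beta$ with $(b,k)=1$, $k\le x/P^3$ and $|\beta|\le P^3/(kx)$. Every other fraction with denominator at most $P$ lies at distance at least $1/(2kP)$ from $\theta$. Hence
\[
\sum_{n\le x}\Lambda_P(n)e(n\theta)=\1_{k\le P}\,\frac{\mu(k)}{\varphi(k)}\sum_{n\le x}e(n\beta)+O(kP^2),
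\]
and $kP^2\le x/P$. If $k\le P$, then by \eqref{eq:pnt} and partial summation the corresponding sum with $\Lambda$ has the same main term, with error $\preceq P^3x^{23/24}\le x/P$. If $k>P$, Vinogradov's estimate \cite[Theorem 13.6]{IK} shows that the sum with $\Lambda$ is $\preceq xk^{-1/2}+x^{4/5}+(xk)^{1/2}\ll xP^{-1/2}$. This proves the second claim.

Now sum $e(nb/k)$, with $(b,k)=1$, over the $n\le x$ in the class $a$ mod $q$. The result is $O(k)$ if $k\nmid q$, and $e(ab/k)x/q+O(1)$ if $k\mid q$. Therefore
\[
\sum_{\substack{n\le x\\ n\equiv a\,(\mathrm{mod}\,q)}}\Lambda_P(n)=\frac xq\sum_{\substack{k\mid q\\k\le P}}\frac{\mu(k)c_k(a)}{\varphi(k)}+O(P^2).
\]
Without the condition $k\le P$, the sum over $k$ equals $\1_{(a,q)=1}\,q/\varphi(q)$. Summed over $q\le Q$, the terms with $k>P$ contribute $\preceq x\sum_{k>P}(k,a)/k^2\preceq x/P$. This gives \eqref{eq:model}.
\end{proof}

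\subsection{Uniform sequences and convolutions}

\begin{definition}[uniform]
A function $g:\Z\to\C$ is {\bf $\sigma$-uniform} if it is supported on $[-x,x]$, $|g|\le1$, and $|\wh g(\theta)|\le x^{1-\sigma}$ for all $\theta$.
\end{definition}

If $P=x^{3\sigma}$, then by Lemma \ref{lem:model} the function $g_P$ becomes $\sigma$-uniform after division by a quantity that is $\preceq1$. We shall apply results on uniform functions to $g_P$ in this way without further comment.

\begin{definition}[convolution]\label{def:conv}
Let $R\ge x^\eps$. An {\bf $(R,\eps)$-convolution} is a function $F=\alpha*\beta*\gamma$ such that
\begin{enumerate}
\item $\alpha,\beta,\gamma$ are bounded by $1$ and supported on $(R,2R]$, $(S,2S]$, $(M,2M]$ respectively, for some $S,M\ge\frac12$ with $RSM\le2x$;
\item either $\alpha$ is the indicator function of all integers, or of all primes, in an interval; or else $M\ge x^\eps$ and $\gamma$ is such an indicator function.
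\end{enumerate}
We put $F(n)=0$ for $n\le0$.
\end{definition}

The choice $M=\frac12$, $\gamma=\1_{\{1\}}$ allows convolutions of two factors. Our main technical result is the following.

\begin{theorem}\label{thm:tech}
For $\eps,\sigma>0$ there is $\delta>0$ such that the following holds for large $x$. Let $g$ be $\sigma$-uniform and $x^\eps\le R\le x$. Then for all but at most $2Rx^\eps$ integers $|a|\le x$, we have
\[
\Big|\sum_nF(n)\,g(a\pm n)\Big|\le x^{1-\delta}
\]
for both signs and for every $(R,\eps)$-convolution $F$.
\end{theorem}

We prove this in \S\ref{sec:proof}, after establishing its two ingredients in \S\ref{sec:key} and \S\ref{sec:MR}.

\section{An inequality for arbitrary sets of residues}\label{sec:key}

In this section $3\le R\le x$, and $\cH$ is any set of $H\ge R$ integers in $[-x,x]$. Call an integer $r\sim R$ {\bf light} if every residue class mod $r$ contains at most $HR^{-1/4}$ elements of $\cH$, and {\bf heavy} otherwise.

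\begin{proposition}\label{prop:key}
For each $a\in\cH$, let $\alpha_a$ be a sequence bounded by $1$ and supported on the light integers $r\sim R$. For $G\in\ell^2(\Z)$ put
\[
\cE(G)=\frac1{HR}\sum_{a\in\cH}\sum_{n\in\Z}\Big|\sum_{r\sim R}\alpha_a(r)G(a+rn)\Big|^2.
\]
Then for every $Z\ge1$,
\[
\cE(G)^4\ \preceq\ \Big(\frac RH+\frac1{R^{1/4}}+\frac1Z\Big)\|G\|_2^8
\;+\;\|G\|_2^6\max_{1\le\ell\le8x/R}\int_{\substack{0\le\theta\le1\\ \|\ell\theta\|\le Z/R}}|\wh G(\theta)|^2\,d\theta.
\]
\end{proposition}

We begin with two counting lemmas. The first shows that little is lost by restricting to light integers.

\begin{lemma}\label{lem:heavy}
The number of heavy $r$ is $\preceq R^{1/2}$.
\end{lemma}

\begin{proof}
Since $HR^{-1/4}\ge2$, a heavy $r$ divides $a-a'$ for at least $\frac12H^2R^{-1/2}$ ordered pairs of distinct $a,a'\in\cH$. There are at most $H^2$ such pairs, and each difference has $\preceq1$ divisors.
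\end{proof}

A {\bf quadrilateral} is a choice of $a_1,\dots,a_4\in\cH$ and light $r_1,\dots,r_4$ such that
\[
u_i=\frac{a_i-a_{i+1}}{r_i}\qquad(1\le i\le4,\ a_5=a_1)
\]
are nonzero integers. Its {\bf frequency} is $\ell=u_1+u_2+u_3+u_4$, so that $|\ell|\le8x/R$. By the divisor bound there are $\preceq H^4$ quadrilaterals.

\begin{lemma}\label{lem:flat}
The number of quadrilaterals of frequency $0$ is $\preceq H^3R+H^4R^{-1/4}$.
\end{lemma}

\begin{proof}
Suppose first that $r_2=r_3$. There are $\preceq H^3$ choices for $a_1,a_2,a_3,r_1,r_2$. Since $a_4\equiv a_3$ (mod $r_2$) and $r_2$ is light, there are at most $HR^{-1/4}$ choices for $a_4$. There are then $\preceq1$ choices for $r_4$.

Now suppose that $r_2\ne r_3$. There are $\preceq H^3R$ choices for $a_1,a_2,a_4,r_1,r_4,r_3$, and these determine $u_1$ and $u_4$. We have $u_2+u_3=-(u_1+u_4)$ and $r_2u_2+r_3u_3=a_2-a_4$. Eliminating $u_3$ gives
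\[
(r_2-r_3)\,u_2=a_2-a_4+r_3(u_1+u_4).
\]
The right side is a fixed integer of size $O(x)$, and the left side is nonzero. So there are $\preceq1$ choices for the pair $(r_2,u_2)$, and this pair determines $a_3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
In the formula $G(a+rn)=\int_0^1\wh G(\theta)e((a+rn)\theta)\,d\theta$, substitute $\theta=(\phi+j)/r$ with $0\le\phi<1$ and $0\le j<r$. This gives
\[
G(a+rn)=\int_0^1e(n\phi)\,\frac1r\sum_{0\le j<r}\wh G\Big(\frac{\phi+j}r\Big)e\Big(\frac{a(\phi+j)}r\Big)d\phi.
\]
Define a vector $v_\phi$, indexed by the pairs $(r,j)$ with $r\sim R$ and $0\le j<r$, and a matrix $T_\phi$ with rows indexed by $\cH$, by
\[
v_\phi(r,j)=\frac1{\sqrt{rR}}\,\wh G\Big(\frac{\phi+j}r\Big),\qquad
T_\phi(a;r,j)=\frac{\alpha_a(r)}{\sqrt{rH}}\,e\Big(\frac{a(\phi+j)}r\Big).
\]
Parseval's identity in the variable $n$ gives
\begin{equation}\label{eq:fibre}
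\cE(G)=\int_0^1\|T_\phi v_\phi\|_2^2\,d\phi.
\end{equation}
Undoing the substitution, for any bounded $1$-periodic function $\Psi$ we have
\begin{equation}\label{eq:unfold}
\int_0^1\Psi(\phi)\|v_\phi\|_2^2\,d\phi=\int_0^1|\wh G(\theta)|^2\,\frac1R\sum_{r\sim R}\Psi(r\theta)\,d\theta.
\end{equation}
In particular $\int_0^1\|v_\phi\|_2^2\,d\phi\ll\|G\|_2^2$.

Summing over $j$ shows that the $(a,a')$ entry of $T_\phi T_\phi^*$ is
\[
\frac1H\sum_{\substack{r\sim R\\ r\mid a-a'}}\alpha_a(r)\overline{\alpha_{a'}(r)}\,e\Big(\phi\,\frac{a-a'}r\Big).
\]
The diagonal entries are $O(R/H)$. Let $K_\phi$ be the Hermitian matrix obtained by replacing them with $0$, and put $\Psi(\phi)=\operatorname{tr}K_\phi^4$. The operator norm of $T_\phi$ then satisfies
\[
\|T_\phi\|_{\rm op}^2\ll R/H+\Psi(\phi)^{1/4}.
\]
By \eqref{eq:fibre} and H\"older's inequality,
\begin{equation}\label{eq:holder}
\cE(G)^4\ll\Big(\frac RH\Big)^4\|G\|_2^8+\|G\|_2^6\int_0^1\Psi(\phi)\|v_\phi\|_2^2\,d\phi.
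\end{equation}

On expanding the trace, $\Psi(\phi)$ is $H^{-4}$ times a sum over quadrilaterals of terms $c\,e(\ell\phi)$. Here $\ell$ is the frequency, and $c$ is independent of $\phi$ with $|c|\le1$. We insert this in \eqref{eq:unfold}. By Lemma \ref{lem:flat}, the terms with $\ell=0$ contribute $\preceq(R/H+R^{-1/4})\|G\|_2^2$. For each of the $\preceq H^4$ remaining terms we use
\[
\frac1R\sum_{r\sim R}e(\ell r\theta)\ll\min\Big(1,\frac1{R\|\ell\theta\|}\Big)\le\1_{\|\ell\theta\|\le Z/R}+\frac1Z.
\]
Substituting these bounds in \eqref{eq:holder} completes the proof.
\end{proof}

\section{Convolutions near fractions with one denominator}\label{sec:MR}

For $K\ge1$, let $\mathfrak M(K)$ be the set of $\theta\in\R/\Z$ within $K/x$ of a fraction with denominator at most $K$. Let $\mathfrak m(K)$ be its complement. We now bound the last integral in Proposition \ref{prop:key} for a convolution, away from these major arcs.

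\begin{proposition}\label{prop:MR}
Let $0<\eps,\kappa<1$, and let $\zeta>0$ be sufficiently small in terms of $\eps$ and $\kappa$. Put $K=x^\kappa$ and $Z=x^\zeta$. If $x^\eps\le R\le x$, $F$ is an $(R,\eps)$-convolution, and $1\le\ell\le8x/R$, then
\[
\int_{\substack{\theta\in\mathfrak m(K)\\ \|\ell\theta\|\le Z/R}}|\wh F(\theta)|^2\,d\theta\ \preceq\ \frac xZ.
\]
\end{proposition}

We first record the passage to Dirichlet polynomials.

\begin{lemma}\label{lem:mellin}
Fix $c>0$. Let $1\le X\le2x$, let $f(n)\preceq1$ be supported on $(X,8X]$, and put $D(t)=\sum_nf(n)n^{it}$. Suppose $x^c\le T\le x^2$, and that $T_0=0$ or $T_0\ge x^c$. Then
\[
\int_{T_0\le|\beta|X\le T}|\wh f(\beta)|^2\,d\beta\ \ll\ \frac1X\int_{T_0\le|t|\le100T}|D(t)|^2\,dt+x^{-10}.
\]
\end{lemma}

\begin{proof}
Fix a smooth function $\psi$ supported on $[\frac12,10]$ and equal to $1$ on $[1,8]$. By Mellin inversion,
\[
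\wh f(\beta)=\int_\R W_\beta(t)D(t)\,dt,\qquad W_\beta(t)=\frac1{2\pi}\int_0^\infty\psi(y/X)e(-\beta y)y^{-it}\,\frac{dy}y.
\]
If $|t|\le|\beta|X$ or $|t|\ge100|\beta|X$, then the phase has derivative $\gg(|t|+|\beta|X)/X$ in absolute value. Repeated integration by parts gives $W_\beta(t)\ll_A(|t|+|\beta|X)^{-A}$ in these ranges. So for the $\beta$ under consideration we may, with error $O(x^{-20})$, replace $D$ by its restriction $D_0$ to $T_0\le|t|\le100T$.

The function $\beta\mapsto\int W_\beta(t)D_0(t)\,dt$ is the Fourier transform of
\[
y\mapsto\frac{\psi(y/X)}{2\pi y}\int_\R D_0(t)y^{-it}\,dt.
\]
Applying Plancherel's theorem in $y$, and then in $\log y$, shows that its squared $L^2$ norm is $\ll X^{-1}\int|D_0(t)|^2\,dt$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:MR}]
Let $\nu=\lceil2/\eps\rceil$, and assume that
\begin{equation}\label{eq:zeta}
(4\nu+4)\zeta\le\min(\eps/12,\kappa).
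\end{equation}

\medskip\noindent{\bf Step 1: Common factors with $\ell$.}
Write the three variables of $F=\alpha*\beta*\gamma$ as $d_1,d_2,d_3$ times integers coprime to $\ell$, where every prime factor of each $d_i$ divides $\ell$. By Rankin's trick there are $\preceq1$ possible triples $(d_1,d_2,d_3)$. It therefore suffices to treat one of them. Put $d=d_1d_2d_3$ and $X=RSM/d$. The triple contributes $\wh f(d\theta)$ to $\wh F(\theta)$, where
\[
f=\alpha'*\beta'*\gamma',\qquad \alpha'(r)=\alpha(d_1r)\1_{(r,\ell)=1},
\]
and $\beta',\gamma'$ are defined in the same way. The function $f$ is supported on $(X,8X]$, and $\|f\|_2^2\preceq X$. By Parseval we may assume that $X>x/Z$, and hence that $d\le2Z$.

Put $K_1=K^{1/2}$. Since $dK_1\le K$, the condition $\theta\in\mathfrak m(K)$ implies $d\theta\in\mathfrak m(K_1)$. Also $\|\ell\theta\|\le Z/R$ implies $\|\ell d\theta\|\le2Z^2/R$. The map $\theta\mapsto d\theta$ preserves measure on $\R/\Z$, so it is enough to bound
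\[
I=\sum_{b\,(\mathrm{mod}\,\ell)}\ \int_{\substack{|\xi|\le\xi_0\\ b/\ell+\xi\in\mathfrak m(K_1)}}\Big|\wh f\Big(\frac b\ell+\xi\Big)\Big|^2d\xi,\qquad \xi_0=\frac{2Z^2}{R\ell}\le\frac12.
\]

\medskip\noindent{\bf Step 2: Characters.}
For $\chi$ mod $\ell$ put $c_\chi(b)=\sum_{u\,(\mathrm{mod}\,\ell)}\overline\chi(u)e(-ub/\ell)$. As $f$ is supported on integers coprime to $\ell$,
\[
\wh f\Big(\frac b\ell+\xi\Big)=\frac1{\varphi(\ell)}\sum_{\chi}c_\chi(b)\,\wh{f\chi}(\xi),\qquad
\sum_{b\,(\mathrm{mod}\,\ell)}c_\chi(b)\overline{c_{\chi'}(b)}=\ell\varphi(\ell)\1_{\chi=\chi'}.
\]
For the principal character $\chi_0$ we have $c_{\chi_0}(b)/\varphi(\ell)=\mu(k)/\varphi(k)$, where $k$ is the denominator of $b/\ell$ in lowest terms. If $k\le K_1$, the minor arc condition forces $|\xi|>K_1/x$. The principal terms with $k>K_1$ contribute at most $\sum_{k\mid\ell,\,k>K_1}\|f\|_2^2/\varphi(k)\preceq x/K_1$. Therefore
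\[
I\preceq\frac x{K_1}+\int_{K_1/x<|\xi|\le\xi_0}|\wh f(\xi)|^2d\xi+\sum_{\chi\ne\chi_0}\int_{|\xi|\le\xi_0}|\wh{f\chi}(\xi)|^2d\xi.
\]

Put $T=2x\xi_0$. Then $T\ge Z^2/2$ and $\ell T=4Z^2x/R$. Let $\Omega$ be the set of pairs $(\chi,t)$ with $|t|\le100T$, omitting those with $\chi=\chi_0$ and $|t|<K_1/Z$. We give $\Omega$ counting measure in $\chi$ and Lebesgue measure in $t$. By Lemma \ref{lem:mellin} and the bound $X>x/Z$,
\begin{equation}\label{eq:I}
I\preceq\frac xZ+\frac Zx\int_\Omega|AB|^2,
\end{equation}
where
\[
A(\chi,t)=\sum_{r\le2R}\alpha'(r)\chi(r)r^{it},\qquad B(\chi,t)=\sum_{n\le8x/R}(\beta'*\gamma')(n)\chi(n)n^{it}.
\]

\medskip\noindent{\bf Step 3: Mean values.}
We use the mean value theorem \cite[Theorem 6.4]{Mont},
\[
\sum_{\chi\,(\mathrm{mod}\,\ell)}\int_{-U}^U\Big|\sum_{n\le N}b_n\chi(n)n^{it}\Big|^2dt\ll(\ell U+N)\sum_{n\le N}|b_n|^2\qquad(U\ge1).
\]
It gives $\int_\Omega|B|^2\preceq Z^2(x/R)^2$. So the part of $\Omega$ where $|A|\le R/Z^2$ contributes $\preceq x/Z$ to \eqref{eq:I}.

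Since $R^\nu\ge x^2$, the same theorem gives $\int_\Omega|A|^{2\nu}\preceq R^{2\nu}$. So the remaining part of $\Omega$ has measure $\preceq Z^{4\nu}$. On it we use a pointwise bound. Consider the factor singled out in Definition \ref{def:conv}(2), whose dyadic scale is at least $x^\eps$. Its Dirichlet polynomial is either a sum as in \eqref{eq:char}, or has at most one term. Bounding the other two factors trivially, we find
\[
|AB|\preceq x\Big(x^{-\eps/24}+\frac Z{K_1}\Big)\qquad\text{on }\Omega.
\]
Hence this part contributes $\preceq xZ^{4\nu+1}(x^{-\eps/12}+Z^2/K)$ to \eqref{eq:I}. By \eqref{eq:zeta} this is $\ll x/Z$.
\end{proof}

\section{Level of distribution}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:tech}}

We may assume $\eps,\sigma<1$. The function $g(-\,\cdot)$ is also $\sigma$-uniform, so it suffices to show that at most $Rx^\eps$ residues fail with the plus sign. Put $\kappa=\sigma/4$ and $K=x^\kappa$. Take $\zeta$ as in \eqref{eq:zeta}, and put $Z=x^\zeta$ and $\delta=\zeta/20$.

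Suppose that a set $\cH$ of $H>Rx^\eps$ residues fails. For each $a\in\cH$ choose a convolution $F_a=\alpha_a*\beta_a*\gamma_a$ that witnesses this. After multiplying $\beta_a$ by a constant of modulus one, we have $\sum_nF_a(n)g(a+n)>x^{1-\delta}$. Put
\[
\Phi(n)=\frac1H\sum_{a\in\cH}F_a(n-a).
\]
Then $\|\Phi\|_2^2\preceq x$ and
\[
x^{1-\delta}<\sum_n\Phi(n)g(n)=\int_0^1\wh\Phi(\theta)\,\wh g(-\theta)\,d\theta.
\]
The set $\mathfrak M(K)$ has measure $O(K^3/x)$. By Cauchy--Schwarz and the uniformity of $g$, it contributes $\preceq x^{1-\sigma}K^{3/2}\le x^{1-\sigma/2}$ to the integral. Define $G\in\ell^2(\Z)$ by $\wh G=\wh\Phi\,\1_{\mathfrak m(K)}$. Since $\|g\|_2^2\ll x$, it follows that
\begin{equation}\label{eq:Glarge}
x^{1-2\delta}\ll\|G\|_2^2\preceq x.
\end{equation}

We now bound $\|G\|_2$ from above in a second way. Write $f_a=\beta_a*\gamma_a$. This function is $\preceq1$ and supported on $[1,8x/R]$. By Parseval,
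\[
\|G\|_2^2=\sum_n\overline{\Phi(n)}G(n)=\frac1H\sum_{a\in\cH}\sum_n\overline{f_a(n)}\sum_{r\sim R}\overline{\alpha_a(r)}\,G(a+rn).
\]
By Lemma \ref{lem:heavy}, the part of $F_a$ that comes from heavy $r$ is supported on $\preceq xR^{-1/2}$ integers, and its values are $\preceq1$. So the heavy $r$ contribute $\preceq xR^{-1/4}\le x^{1-\eps/4}$. To the light $r$ we apply Cauchy--Schwarz in $(a,n)$. This gives
\[
\|G\|_2^2\preceq x^{1-\eps/4}+\big(x\,\cE(G)\big)^{1/2},
\]
where $\cE(G)$ is formed with the restrictions of the $\overline{\alpha_a}$ to light integers. Comparing with \eqref{eq:Glarge}, we obtain
\begin{equation}\label{eq:Elarge}
x^{1-4\delta}\preceq\cE(G).
\end{equation}

On the other hand, $|\wh G|^2\le\1_{\mathfrak m(K)}\,H^{-1}\sum_{a\in\cH}|\wh{F_a}|^2$. So Proposition \ref{prop:MR} gives
\[
\int_{\|\ell\theta\|\le Z/R}|\wh G(\theta)|^2\,d\theta\preceq\frac xZ\qquad(1\le\ell\le8x/R).
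\]
We also have $R/H\le x^{-\eps}\le1/Z$ and $R^{-1/4}\le1/Z$. Proposition \ref{prop:key} now yields
\[
\cE(G)^4\preceq x^4/Z=x^{4-20\delta}.
\]
For large $x$ this contradicts \eqref{eq:Elarge}, and the theorem is proved. \qed

\subsection{Proof of Theorem \ref{thm:main}}

We may assume $\eps<1$. Take $P=x^{\eps/100}$, and put
\[
\Delta(q,a)=\sum_{m\in\Z}g_P(a+qm).
\]
By \eqref{eq:model},
\begin{equation}\label{eq:EDelta}
\sum_{q\le2x^{1-\eps}}|E(x;q,a)-\Delta(q,a)|\preceq x/P\qquad(0<|a|\le x).
\end{equation}
In view of the divisor bound, it therefore suffices to prove the theorem with $\Delta$ in place of $E$. We remove the absolute values using coefficients $\beta(s)$ of modulus at most one, and split the range of $s$ dyadically. This leaves $O(\log x)$ sums
\begin{equation}\label{eq:triple}
\sum_{r\sim R}\sum_{s\sim S}\alpha(r)\beta(s)\sum_{m\in\Z}g_P(a+rsm),\qquad RS\le x^{1-\eps}.
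\end{equation}
The terms with $|m|\le x^{\eps/2}$ contribute $\preceq x^{1-\eps/2}$. Split the others into ranges $\pm m\sim M$ with $M\ge x^{\eps/2}$. Only the ranges with $RSM\le2x$ contribute. Each of these gives a sum $\sum_nF(n)g_P(a\pm n)$, where $F=\alpha*\beta*\1_{(M,2M]}$ is an $(R,\eps/2)$-convolution. Theorem \ref{thm:tech} bounds all of these sums with a power saving, outside one set of at most $2Rx^{\eps/2}$ residues. \qed

\subsection{Proof of Theorem \ref{thm:level}}

For the smaller moduli we use a form of the Barban--Davenport--Halberstam argument.

\begin{lemma}\label{lem:BDH}
Let $g$ be $\sigma$-uniform, $1\le Q\le x^{1-\eps}$, and $0<\delta<\min(\sigma/4,\eps/2)$. For large $x$, all but at most $(1+Q^2/x)x^\eps$ integers $|a|\le x$ satisfy
\[
\sum_{q\le Q}\Big|\sum_{n\equiv a\,(\mathrm{mod}\,q)}g(n)\Big|\le x^{1-\delta}.
\]
\end{lemma}

\begin{proof}
Put $D_k(a)=\sum_j\wh g(j/k)e(aj/k)$, where $j$ runs over the reduced residues mod $k$. The inner sum equals $q^{-1}\sum_{k\mid q}D_k(a)$, so the left side is $\preceq\sum_{k\le Q}|D_k(a)|/k$. The terms with $k\le x^{\sigma/2}$ contribute at most $x^{1-\sigma/2}$.

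Let $\cH$ be any set of $H>(1+Q^2/x)x^\eps$ integers in $[-x,x]$, and let $n_{k,b}$ count its elements in the class $b$ mod $k$. Let $x^{\sigma/2}\le K\le Q$. The divisor bound and the large sieve give, respectively,
\[
\sum_{k\sim K}\sum_{b\,(\mathrm{mod}\,k)}n_{k,b}^2\preceq HK+H^2,\qquad
\sum_{k\sim K}\sum_{b\,(\mathrm{mod}\,k)}|D_k(b)|^2\ll K(x+K^2)x.
\]
By Cauchy--Schwarz,
\[
\frac1H\sum_{a\in\cH}\sum_{k\sim K}\frac{|D_k(a)|}k\preceq x\Big(\frac1H+\frac{K^2}{Hx}+\frac1K+\frac Kx\Big)^{1/2}\ll x^{1-\eps/2}+x^{1-\sigma/4}.
\]
Summing over dyadic $K$ shows that some element of $\cH$ satisfies the stated bound. So $\cH$ cannot consist entirely of exceptions.
\end{proof}

We now prove Theorem \ref{thm:level}. A $k$-fold well-factorable sequence of a given level is also one of every larger level, so we may assume that $\eps$ is small. By \eqref{eq:EDelta} we may again work with $\Delta$.

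\medskip\noindent{\bf Part (1).}
Put $\rho=1/(2k-1)$, so that $1-(k-1)\rho=k\rho$. Write $\lambda=\gamma_1*\cdots*\gamma_k$, where $\gamma_1,\dots,\gamma_{k-1}$ are supported on $[1,x^\rho]$ and $\gamma_k$ is supported on $[1,x^{k\rho-\eps}]$. For each $i<k$, split $\gamma_i$ into pieces supported on $(R_i,2R_i]$, where $R_i\in\{\frac12,1,2,4,\dots\}$ and $R_i<x^\rho$.

Suppose that $R_i\ge x^{\eps/k}$ for some $i<k$. The convolution of the other factors is $\preceq1$ and is supported on $s\le x^{1-\eps}/R_i$. So Theorem \ref{thm:main} applies, with $R=R_i$ and with $\eps/k$ in place of $\eps$. Summed over the possible values of $R_i$, the exceptional sets have size $O(x^{\rho+\eps})$.

The remaining pieces are supported on moduli at most $(2x^{\eps/k})^{k-1}x^{k\rho-\eps}\le x^{k\rho}$. Lemma \ref{lem:BDH} with $Q=x^{k\rho}$ bounds them outside a set of $O(x^{2k\rho-1+\eps})=O(x^{\rho+\eps})$ residues. None of these exceptional sets depends on $\lambda$.

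\medskip\noindent{\bf Part (2).}
Lemma \ref{lem:BDH} handles the moduli $q\le x^{2/3}$ outside a set of $O(x^{1/3+\eps})$ residues. It remains to bound
\[
\sum_{q\sim S}\beta(q)\sum_{m\in\Z}g_P(a+qm),\qquad x^{2/3}\le S\le x^{1-\eps},
\]
for arbitrary $|\beta|\le1$. As in \eqref{eq:triple}, the terms with $|m|\le x^{\eps/2}$ are negligible. The others lie in ranges $\pm m\sim R$, where $R=2^jx^{\eps/2}\le2x/S\le2x^{1/3}$. This time the cofactor $m$ serves as the short factor, since $\1_{(R,2R]}*\beta$ is an $(R,\eps/2)$-convolution. Applying Theorem \ref{thm:tech} for each such $R$ completes the proof. \qed

\section{Upper bound for prime pairs}

We prove Theorem \ref{thm:pairs}. Let $\xi>0$ be small in terms of $\eta$ and $\eps$, and put
\[
z=x^\eta,\qquad z_0=x^\xi,\qquad P=x^{\xi/100}.
\]
For even $0<h\le x$ define
\[
S(y)=\sum_{\substack{h<n\le x+h\\ P^-(n)\ge y}}\Lambda(n-h),\qquad N(y)=\sum_{\substack{h<n\le x+h\\ P^-(n)\ge y}}1.
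\]
We shall compare $S(y)$ with $\mathfrak S(h)N(y)$. The fundamental lemma does this at $y=z_0$, and Theorem \ref{thm:tech} carries the comparison from $z_0$ to $z$.

\subsection{Lemmas}

Let $b(n)$ be the indicator function of the condition $z_0\le P^-(n)<z$.

\begin{lemma}\label{lem:bg}
There is $c>0$ such that $\sum_nb(n)g_P(n-h)\ll x^{1-c}$ for all but $O(zx^{\xi})$ integers $0<h\le x$.
\end{lemma}

\begin{proof}
Let $\delta\le\xi$ be given by Theorem \ref{thm:tech} for $g_P$, with $\xi/2$ in place of $\eps$, and put $Y=\lfloor x^{\delta/2}\rfloor$. Only $n\le2x$ contribute. Write $n=pm$ with $z_0\le p<z$ and $P^-(m)\ge p$, where $P^-(1)=\infty$. Cover $[z_0,z)$ by dyadic ranges $(R,2R]$ with $z_0/2\le R\le z$. Divide the part of $[z_0,z)$ in each range into at most $Y$ intervals $I$ of length at most $R/Y$.

For $p\in I$, replace the condition $P^-(m)\ge p$ by the condition that no prime factor of $m$ lies to the left of $I$. This affects only pairs $(p,m)$ for which $m$ has a prime factor in $I$. Their number is
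\[
\ll x\sum_I\Big(\sum_{p\in I}\frac1p\Big)^2\preceq\frac xY.
\]
After splitting the range of $m$ dyadically, we are left with $\preceq Y$ functions, each an $(R,\xi/2)$-convolution whose first factor is the indicator of the primes in some $I$. Apply Theorem \ref{thm:tech} with $a=-h$, once for each $R$. Outside a set of $O(zx^{\xi/2})$ shifts, the sum in the lemma is $\preceq Yx^{1-\delta}+x/Y\ll x^{1-\delta/2}$.
\end{proof}

\begin{lemma}\label{lem:bmodel}
For every even $0<h\le x$,
\[
\sum_{h<n\le x+h}b(n)\Lambda_P(n-h)-\mathfrak S(h)\big(N(z_0)-N(z)\big)\ \preceq\ \frac xP.
\]
\end{lemma}

\begin{proof}
Let $k\le P$. The function $b$ is supported on integers coprime to $k$. For non-principal $\chi$ mod $k$, write $n=pm$ as above and apply \eqref{eq:char} to the sum over $p\sim R$ for each fixed $m\le2x/R$. This gives
\[
\sum_{h<n\le x+h}b(n)\chi(n)\preceq xz_0^{-1/24}.
\]
The sum of $c_k(u-h)$ over the reduced residues $u$ mod $k$ is $\mu(k)c_k(h)$. Hence the first sum in the lemma equals
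\[
\big(N(z_0)-N(z)\big)\sum_{k\le P}\frac{\mu^2(k)c_k(h)}{\varphi(k)^2},
\]
up to an error $\preceq P^2xz_0^{-1/24}\le x/P$. The complete series over $k$ is $\mathfrak S(h)$. Its tail is $\preceq1/P$, since $|c_k(h)|\le(k,h)$ for squarefree $k$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:pairs}}

By Lemmas \ref{lem:bg} and \ref{lem:bmodel}, for all but $O(x^{\eta+\xi})$ even $h\le x$ we have
\begin{equation}\label{eq:transfer}
S(z)-\mathfrak S(h)N(z)=S(z_0)-\mathfrak S(h)N(z_0)+O\big(x/(\log x)^2\big).
\end{equation}
Apply the fundamental lemma \cite[Lemma 6.3]{IK} at level $x^{1/3}$, using the Bombieri--Vinogradov theorem for the remainders in $S(z_0)$. Uniformly in $h$, this gives
\begin{align*}
S(z_0)&=\big(1+O(e^{-1/(3\xi)})\big)\,x\prod_{\substack{p<z_0\\p\nmid h}}\Big(1-\frac1{p-1}\Big)+O\Big(\frac x{(\log x)^2}\Big),\\
N(z_0)&=\big(1+O(e^{-1/(3\xi)})\big)\,x\prod_{p<z_0}\Big(1-\frac1p\Big)+O(x^{1/3}),
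\end{align*}
with absolute implied constants. Since $h$ has at most $1/\xi$ prime factors $p\ge z_0$, the ratio of the two products is $(1+o(1))\mathfrak S(h)$. So for large $x$ the right side of \eqref{eq:transfer} is
\[
O\Big(\xi^{-1}e^{-1/(3\xi)}\,\mathfrak S(h)\frac x{\log x}\Big),
\]
again with an absolute constant.

Buchstab's theorem \cite[Theorem 7.11]{MV} and the continuity of $\omega$ give $N(z)=(\omega(1/\eta)+o(1))\,x/\log z$, uniformly for $h\le x$. Therefore
\[
S(z)=\Big(\frac{\omega(1/\eta)}\eta+O\big(\xi^{-1}e^{-1/(3\xi)}\big)\Big)\mathfrak S(h)\frac x{\log x}.
\]
Proper prime powers and primes below $x/(\log x)^3$ are negligible here, and every other prime $p\le x$ has $\log p=(1+o(1))\log x$. Dividing by $\log x$ and taking $\xi$ small enough gives the first assertion of the theorem.

Finally,
\[
\pi_h(x)\le\#\{p\le x:P^-(p+h)\ge x^\eta\}+x^\eta,
\]
and $5\,\omega(5)=2.807\ldots$. Taking $\eta$ slightly below $\frac15$ and $\eps$ small gives the second assertion. \qed

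\end{document}
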